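\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{subsec}[equation]{}
\newenvironment{para}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\bR}{\mathbf{R}}
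\newcommand{\Wu}{W^{\bullet}}
\newcommand{\Vu}{V^{\bullet}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hop}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Higher operations and the Hurewicz map]{Higher operations in the unstable
Adams spectral sequence via the Hurewicz map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55T15; secondary: 55S20}
\keywords{Unstable Adams spectral sequence, higher cohomology operations,
cosimplicial resolutions, Hurewicz map}

\begin{abstract}
Basu, Blanc and Sen obtained the unstable Adams spectral sequence of a space from
any CW resolution of its cohomology, and expressed its differentials and filtration
as higher cohomology operations. We give a short proof of these results. Both
families of operations are instances of one bracket, which we evaluate by a chase
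in a double complex of ordinary chains.
\end{abstract}

\maketitle

\section*{Introduction}

The unstable Adams spectral sequence of Bousfield and Kan \cite{BK1} leads from the
cohomology of a space $Y$, with coefficients in $R=\mathbb{F}_p$ or $\mathbb{Q}$,
towards the homotopy groups of its $R$-completion. Its $E_2$-term depends only on
primary cohomology operations, so one expects the remaining structure to be governed
by operations of higher order. Stable results of this kind go back to Maunder
\cite{Ma}; see also \cite{BB,CF}.

In the unstable case, Basu, Blanc and Sen \cite{BBS} showed that the spectral
sequence can be built from any CW resolution of $H^*(Y;R)$, that its differentials are
given by one system of higher operations, and that its filtration is detected by
another. Our purpose is to give a simpler proof of these three theorems.

\begin{para}{Earlier approaches}
The proofs in \cite{BBS} rest on a particular realization of the resolution,
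constructed by Blanc and Sen \cite{BS} through a double induction. They compute the
total spaces of two auxiliary cosimplicial spaces, establish a quasifibration
sequence, and treat two separate extension problems over ``folding polytopes''. The
statement on filtration also requires an explicit homotopy of cosimplicial maps. An
Eckmann--Hilton dual theory is developed in \cite{BJT}, and Blanc and Meadows
\cite{BM} describe differentials in a general $\infty$-category by means of homotopy
coherent diagrams.
\end{para}

\begin{para}{The method}
We replace these steps by two observations. First, a map out of $S^k$ is a
nullhomotopy of the trivial map out of $S^{k-1}$. Thus the operations for the
differentials are the operations for the filtration, applied to the zero map, and
there is only one bracket to study. Second, this bracket lies in the homotopy of a
product of Eilenberg--Mac Lane spaces, so it is determined by its Hurewicz image.
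That image can be computed in the double complex of chains on the realization, using
the exactness of the resolution (Proposition \ref{key}). It therefore does not
matter how the realization was constructed.

The tools are classical. Reading obstructions in the $\Tot$ tower on the boundary of a
simplex, and comparing homotopy with homology there, are ideas of \cite{BK2,Bo1}.
Theorem A is also a case of Bousfield's theory of weak resolutions \cite[\S6]{Bo2},
and we prove it by the usual double resolution argument. No result of \cite{BBS} or
\cite{BS} is used.
\end{para}

\begin{para}{Main results}
Fix a CW resolution of $H^*(Y;R)$, with $n$-th basis object represented by the space
$K^n$. Let $Y\to\Wu$ be any realization of it, equipped with any templates
(Definitions \ref{dres} and \ref{dtemp}). This includes the setting of \cite{BBS},
as explained in \S\ref{sbbs}. In Section \ref{cadams} we prove:

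\begin{thma}
From $E_2$ on, the spectral sequence of the tower $(\Tot_n\Wu)_n$ is the unstable Adams
spectral sequence of $Y$.
\end{thma}
\noindent See Theorem \ref{tA}.

\smallskip
The bracket is evaluated in Section \ref{cbracket}. In Section \ref{cdiff} we
specialize it to the operations $\hop{-}_r$ and $\hop{-}'_n$ of \cite{BBS}, and
obtain:

\begin{thmb}
For $\gamma\in E_1^{n,n+k}=\pi_{n+k}K^n$, the values of $\hop{\gamma}_r$ are
exactly the elements of $\pi_{n+k+r-1}K^{n+r}$ which represent $d_r[\gamma]$.
\end{thmb}
\noindent See Theorem \ref{tB}.

\begin{thmc}
A class $\gamma\in\pi_kY$ has Adams filtration $n$ if and only if
$\hop{\gamma}'_{n-1}$ vanishes and $\hop{\gamma}'_n$ does not. The values of
$\hop{\gamma}'_n$ are then exactly the representatives of $\gamma$ in $\pi_{n+k}K^n$.
\end{thmc}
\noindent See Theorem \ref{tC}.

\smallskip
The existence of realizations is quoted in \cite{BBS} from \cite{BS}. To keep the
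account complete, we derive it from the Mayer--Vietoris sequence in Section
\ref{creal}. The later sections do not depend on that one.
\end{para}

\begin{notation}
Spaces are pointed simplicial sets, and $Y$ is a connected Kan complex. Let
$I=\Delta^1$, based at $0$, and $S^i=(I/\partial I)^{\wedge i}$. The cone on an
unpointed $A$ is $CA=A_+\wedge I$, and $PX=\map_*(I,X)$ is the path space.

We write $\bR X$ for the reduced free simplicial $R$-module on $X$, and
$(C_*X,\partial)$ for its normalized chains, with homology $\tH_*X=\pi_*\bR X$.
The shuffle product $C_*X\otimes C_*X'\to C_*(X\wedge X')$ is denoted by $\times$.
An \emph{$R$-GEM} is a space $K$ weakly equivalent to a simplicial $R$-module. It
satisfies $[X,K]\cong\prod_i\tH^i(X;\pi_iK)$. Since a simplicial module $K$ is a retract
of $\bR K$, the Hurewicz map $h:\pi_*K\to\tH_*K$ of an $R$-GEM is injective.
\end{notation}

\section{Background}

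We regard a coaugmented cosimplicial object as a diagram in degrees $\geq-1$, with
coaugmentation $d^0$. Its \emph{latching object} $L^nW$ is the colimit of the $W^j$
over the proper injections $[j]\to[n]$ ($j\geq-1$). Its \emph{matching object} $M^nW$
is their limit over the proper surjections $[n]\epi[j]$. Extending a diagram from degrees
$<n$ to degree $n$ amounts to factoring the canonical map $L^nW\to M^nW$, and $\Wu$ is
\emph{Reedy fibrant} if each $W^n\to M^nW$ is a fibration (see \cite[Ch.~15]{Hi}).

\begin{defn}\label{dres}
A \emph{CW resolution} of $H^*(Y;R)$ is a coaugmented cosimplicial object $Y\to\Vu$
in the homotopy category, with maps $\rho_n:V^n\to K^n$ ($n\geq0$) to connected
fibrant $R$-GEMs, such that:
\begin{enumerate}
\item[(R1)] $(\rho_j\sigma)_\sigma:V^n\to\prod_{\sigma:[n]\epi[j]}K^j$ is an
equivalence for each $n\geq0$;
\item[(R2)] $0\to\tH_*Y\to\tH_*V^0\to\tH_*V^1\to\cdots$ is exact, with differential
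$\delta=\sum_i(-1)^id^i_*$;
\item[(R3)] $\rho_nd^i\simeq*$ for $1\leq i\leq n$.
\end{enumerate}
A \emph{realization} is a Reedy fibrant coaugmented cosimplicial space $Y\to\Wu$,
identified with $Y\to\Vu$ as a diagram in the homotopy category. We then represent
each $\rho_n$ by a map $W^n\to K^n$.
\end{defn}

In \cite{BBS} a CW resolution is a simplicial algebra $V_\bullet\to H^*(Y;R)$
over the primary operations, with free basis objects $\overline{V}_n=H^*(K^n;R)$.
Free algebras are representable, so by Yoneda's lemma $V_\bullet$ is the cohomology
of a diagram $\Vu$ as above. Conditions (R1) and (R3) say that the $\overline{V}_n$
form a CW basis. Since $R$ is a field, (R2) says that $V_\bullet\to H^*(Y;R)$ is acyclic.

\begin{defn}\label{dtemp}
Let $D^0=S^0$ and $D^i=I\wedge S^{i-1}$ for $i\geq1$. Let $b:D^i\to D^{i+1}$ be the
projection onto $S^i$ followed by the inclusion of $S^i$ as the boundary. An
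\emph{$n$-template} $F$ on a realization $\Wu$ consists of maps
$F^j:D^{n-1-j}\wedge W^j\to K^n$ ($-1\leq j<n$), with $F^{n-1}\simeq\rho_nd^0$, such that
\begin{equation}\label{etemp}
F^j(1\wedge d^0)=F^{j-1}(b\wedge1),\qquad F^j(1\wedge d^i)=*\quad(1\leq i\leq j)
\end{equation}
for $0\leq j<n$. Adjointly, $F^j$ maps $W^j$ to $P\Omega^{n-j-2}K^n$, where
$P\Omega^{-1}K^n:=K^n$.
\end{defn}

\begin{para}{The towers of Basu, Blanc and Sen}\label{sbbs}
The realization used in \cite[\S2]{BBS}, where $K^n$ is called
$\overline{\mathbf{W}}{}^n$, is the limit $\Wu$ of a tower of Reedy fibrations
$\Wu_{[n]}\to\Wu_{[n-1]}$ under $Y$. The $n$-th stage is built from maps $F^j$ on
$W^j_{[n-1]}$ satisfying \eqref{etemp}, with $F^{-1}$ the new component of the
coaugmentation. Composing them with $\Wu\to\Wu_{[n-1]}$ gives an $n$-template.

In degrees $<n$ the $n$-th stage adds only path spaces, up to equivalence. Hence
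$\Wu\to\Wu_{[n]}$ is a trivial Reedy fibration in degrees $\leq n$. It follows that
the tower $(\Tot_n\Wu_{[n]})_n$ of \cite{BBS} is equivalent to $(\Tot_n\Wu)_n$. It also
follows that the maps and nullhomotopies into $\Wu_{[n]}$, which serve there as data
for the operations, lift to $\Wu$ in those degrees. We may thus work with $\Wu$ alone.
\end{para}

\section{Realizing resolutions}\label{creal}

We rectify $\Vu$ one degree at a time. The following lemma, and the factorization used
after it, are of a kind familiar from resolution model categories
(compare \cite{DKS} and \cite[\S3]{Bo2}).

\begin{lemma}\label{lmv}
Let $W$ be a strict diagram in degrees $<n$, with injective latching maps, which agrees
with a CW resolution $\Vu$ in the homotopy category. Let $U$ be an $R$-module. Then any
compatible family of classes in $\tH^*(W^{\dim\tau};U)$, indexed by the proper faces
$\tau$ of $\Delta^n$ (including the empty face), comes from a unique class in
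$\tH^*(L^nW;U)$.
\end{lemma}

\begin{proof}
For a subcomplex $A\subseteq\partial\Delta^n$ put
\[
W(A)=\colim_{\tau\subseteq A}W^{\dim\tau},\qquad
\mathcal{H}(A)=\lim_{\tau\subseteq A}\tH^*(W^{\dim\tau};U).
\]
We show that $\tH^*(W(A);U)\to\mathcal{H}(A)$ is bijective by induction on the number of
faces, the case $A=\emptyset$ being trivial. Remove a maximal face $\tau$, of dimension
$j$, to get $A'$. Then $W(A)$ is the pushout of
$W(A')\leftarrow W(\partial\tau)=L^jW\hookrightarrow W^j$.

By (R2), $\tH^*(\Vu;U)=\Hom(\tH_*\Vu,U)$ maps to the constant simplicial group
$\tH^*(Y;U)$ by a surjective weak equivalence, which is therefore a trivial Kan
fibration. So $\mathcal{H}(\tau)\to\mathcal{H}(\partial\tau)$ is onto. By induction the
Mayer--Vietoris sequence of the pushout breaks into short exact sequences, and
\[
\tH^*(W(A);U)\cong\mathcal{H}(A')\times_{\mathcal{H}(\partial\tau)}\mathcal{H}(\tau)
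=\mathcal{H}(A).\qedhere
\]
\end{proof}

\begin{prop}[cf.\ \cite{BS}]
Every CW resolution has a realization, with an $n$-template for each $n\geq0$.
\end{prop}

\begin{proof}
Take each $K^n$ to be a simplicial $R$-module, and start with $W^{-1}=Y$. Suppose that
$W$ has been constructed, and identified with $V$, in degrees $<n$. The restrictions of
$\rho_n\in[V^n,K^n]$ to the proper faces form a compatible family, so by Lemma
\ref{lmv} they come from a map $a:L^nW\to K^n$. Combine $a$ with the canonical map to
$M^nW$, and factor the result as an injection followed by a trivial fibration:
\[
L^nW\hookrightarrow W^n\xrightarrow{\ \simeq\ }M^nW\times K^n.
\]
This defines $W^n$ and $\rho_n:W^n\to K^n$, and $W^n\to M^nW$ is a fibration.

The spaces $\Pi^m=\prod_{[m]\epi[j]}K^j$ form a diagram on the category of surjections,
with $\Pi^m=M^m\Pi\times K^m$. The relative matching maps of
$(\rho_j\sigma)_\sigma:W^m\to\Pi^m$ ($0\leq m\leq n$) are the trivial fibrations just
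constructed, so $W^n\simeq\Pi^n\simeq V^n$. This identification respects codegeneracies.
To check that it respects a coface $d^i$, project to the factor indexed by $\sigma$.
For $\sigma=\id$ use the choice of $a$; otherwise $\sigma d^i$ is an operator between
degrees $<n$. This completes the induction.

The simplicial abelian group of pointed maps $\Wu\to K^n$ surjects onto $[\Wu,K^n]$,
and hence does so on Moore chains. By (R3), $\rho_n$ is thus homotopic to a map $\rho$
with $\rho d^i=*$ for $i\geq1$. Since $\rho d^0d^i=\rho d^{i+1}d^0=*$ for all $i$, we get
a template by setting $F^{n-1}=\rho d^0$ and $F^j=*$ for $j<n-1$.
\end{proof}

\section{The spectral sequence of a realization}

\begin{para}{The tower of total spaces}\label{stot}
We recall the standard facts from \cite[IX, \S4 and X, \S\S6--7]{BK2}; see also
\cite[\S2.9]{Bo2}. For a Reedy fibrant $\Wu$, let $T_n=\Tot_n\Wu$ be the space of families
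$x^j:\Delta^j\to W^j$ ($0\leq j\leq n$) commuting with cofaces and codegeneracies, and
let $T_{-1}=*$. The restriction $T_n\to T_{n-1}$ is a fibration with fiber
\[
\Omega^nN^n:=\map_*(\Delta^n/\partial\Delta^n,N^n),
\]
where $N^n\subseteq W^n$ is the common kernel of the codegeneracies. For $t\geq n$, the
term $E_1^{n,t}=\pi_tN^n$ of the spectral sequence of this tower is the common kernel
of the codegeneracies on $\pi_tW^n$, and $E_2^{n,t}\cong\pi^n\pi_t\Wu$.

We replace the fiber by the equivalent homotopy fiber
$X_n=T_n\times_{T_{n-1}}PT_{n-1}$. The inclusion $\Omega T_{n-1}\subseteq X_n$ and the
fibration $X_n\to T_n$ induce the exact sequence
\begin{equation}\label{eles}
\pi_{k+1}T_{n-1}\xrightarrow{\ \beta\ }\pi_kX_n=E_1^{n,n+k}
\xrightarrow{\ \kappa\ }\pi_kT_n\longrightarrow\pi_kT_{n-1}.
\end{equation}
Differentials are defined on $E_r^{n,n+k}$ for $k\geq1$. A class $\gamma\in E_1^{n,n+k}$
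survives to $E_r$ if and only if the set
\begin{equation}\label{edr}
\{\beta x\ :\ x\in\pi_kT_{n+r-1}\text{ lifts }\kappa\gamma\}\subseteq E_1^{n+r,n+k+r-1}
\end{equation}
is nonempty, and this is then the set of all representatives of $d_r[\gamma]$.

A coaugmentation gives maps $\eps_n:Y\to T_n$, taking values in the constant families.
The \emph{filtration} of $\gamma\in\pi_kY$ is the least $n$ for which
$\gamma_n:=(\eps_n)_*\gamma$ is nonzero (or $\infty$ if there is none). The
\emph{representatives} of $\gamma$ are then the elements of $\kappa^{-1}(\gamma_n)$.
\end{para}

\begin{para}{The $E_1$-term}\label{seone}
Now let $\Wu$ be a realization. By (R1), an element of $\pi_tW^n$ is killed by all
codegeneracies exactly when its coordinates at all $\sigma\neq\id$ vanish. So $\rho_n$
induces an identification
\begin{equation}\label{eone}
E_1^{n,n+k}=\pi_{n+k}K^n.
\end{equation}

To describe it on $X_n$, let $\Sigma^n=\Delta^n_+\cup C\partial\Delta^n$ be the boundary
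sphere of $C\Delta^n$. For $x\in T_n$, the restriction of $x^n$ to the $i$-th facet is
$d^ix^{n-1}$, so $x^n|_{\partial\Delta^n}$ depends only on the image of $x$ in $T_{n-1}$.
A path from the base point to that image therefore extends $x^n$ to a map
$\Sigma^n\to W^n$. Composing with $\rho_n$ defines
\[
\theta:X_n\longrightarrow\map_*(\Sigma^n,K^n).
\]
On the strict fiber, $\theta$ is induced by $\rho_n:N^n\to K^n$ and the equivalence
$\Sigma^n\to\Delta^n/\partial\Delta^n$. Hence \emph{$\theta$ induces \eqref{eone} on
$\pi_k$}. Here we orient $\Sigma^n$, and with it $\Delta^n/\partial\Delta^n$, by the
cycle $\partial([\Delta^n]\times[I])$.
\end{para}

\section{Comparison with the unstable Adams spectral sequence}\label{cadams}

The unstable Adams spectral sequence and the Adams filtration are those of the
resolution $Y\to\bR^{\bullet+1}Y$ given by the monad $\bR$ (see \cite{BK1} and
\cite[X, \S6]{BK2}).

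\begin{thm}\label{tA}
For any realization $\Wu$, the spectral sequence $(E_r^{s,t})_{t>s\geq0}$ of the tower
$(T_n)_n$ is isomorphic to the unstable Adams spectral sequence of $Y$ for $r\geq2$.
The two filtrations of $\pi_kY$ agree for $k\geq1$.
\end{thm}

\begin{proof}
Let $B^{a,c}=\bR^{a+1}W^c$ and fix $t\geq1$. For each $c\geq0$, the coaugmented complex
$\pi_tW^c\to\pi_tB^{\bullet,c}$ is exact. Indeed, $\bR$ preserves weak equivalences, so
we may replace $W^c$ by a simplicial module $M$, and then $\bR M\to M$ supplies an
extra codegeneracy.

For each $a\geq0$, the coaugmented complex $\pi_t\bR^{a+1}Y\to\pi_tB^{a,\bullet}$ is also
exact. To see this, note that $M\mapsto\pi_t\bR^aM$ inverts weak equivalences of
simplicial $R$-modules, whose homotopy category is that of graded vector spaces. Thus
$\pi_t\bR^{a+1}X$ is a functor of $\tH_*X$. By (R2) and the Dold--Kan correspondence
over a field, $\tH_*Y\to\tH_*\Wu$ is a cosimplicial homotopy equivalence, and every
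functor preserves these.

By the Eilenberg--Zilber--Cartier theorem \cite{DP}, the diagonal of
$\pi_tB^{\bullet,\bullet}$ has the cohomology of the total complex. So the maps under $Y$
\[
\Wu\longrightarrow\diag B\longleftarrow\bR^{\bullet+1}Y
\]
are isomorphisms on every $\pi^s\pi_t$. All these spaces are connected, so after
Reedy fibrant replacement of $\diag B$ both maps are isomorphisms on $E_2$. A map which
is bijective on $E_r^{s,t}$ for $t>s$, and injective on the fringe $t=s$, has the same
properties on $E_{r+1}$. This proves the first claim.

If $\gamma_{n-1}=0$, write $\gamma_n=\kappa\alpha$. By \eqref{eles}, $\gamma_n=0$ if and
only if $\alpha$ is in the image of $\beta$, that is, $\alpha$ is zero in $E_r$ for large
$r$. Both maps preserve and reflect this condition, so the second claim follows by
induction on $n$.
\end{proof}

\section{The bracket and its Hurewicz image}\label{cbracket}

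Fix an $n$-template $F$ on a realization $\Wu$, a map $g:S^k\to Y$, and a nullhomotopy
$G:I\wedge S^k\to T_{n-1}$ of $\eps_{n-1}g$, where $n,k\geq0$ and $n+k\geq1$.

\begin{para}{Construction of the bracket}\label{sbr}
Write $g^j$ for the composite of $g$ with the unique operator $Y\to W^j$. The
nullhomotopy $G$ has components $G^j:C\Delta^j\wedge S^k\to W^j$ ($0\leq j<n$). They commute
with the cosimplicial operators, and on the base $\Delta^j_+\wedge S^k$ the map $G^j$ is
the projection to $S^k$ followed by $g^j$. Put $G^{-1}=g$. The composites
$F^j(1\wedge G^j)$ are adjoint to maps $Q_j\to\Omega^kK^n$ defined on the $n$-cells
\[
Q_{-1}=I^n,\qquad Q_j=I^{n-1-j}\times\Delta^j\times I\quad(0\leq j<n).
\]
By \eqref{etemp}, the map on the face of $Q_{j-1}$ with first coordinate $1$ agrees with
the map on the face $I^{n-1-j}\times d^0\Delta^{j-1}\times I$ of $Q_j$ (for $j=0$, on
the face with last coordinate $1$). All other faces go to the base point; for the last
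coordinate, use $g^j=d^1g^{j-1}$ when $j\geq1$. Gluing each cell to the next thus gives
a map on an $n$-ball which is trivial on the boundary. We orient the ball by $Q_{n-1}$, and
denote the resulting class by
\[
\br{F,G,g}\in\pi_{n+k}K^n.
\]
\end{para}

\begin{prop}\label{key}
Under \eqref{eone}, $\br{F,G,g}$ is the class of $(\eps_ng,G):S^k\to X_n$.
In particular, it is independent of $F$, and it is zero if and only if $G$ lifts to a
nullhomotopy of $\eps_ng$.
\end{prop}

\begin{proof}
It suffices to show that the two classes have the same Hurewicz image. We work in the
double complex $C_*W^j$ ($j\geq-1$), with its commuting differentials $\partial$ and
$\delta$. Put
\[
z_{-1}=g_*[S^k],\qquad z_j=G^j_*([\Delta^j]\times[I]\times[S^k])\quad(0\leq j<n).
\]

\emph{The class of $(\eps_ng,G)$.} For $0\leq j\leq n$, consider the map
$\Sigma^j\wedge S^k\to W^j$ given by $g^j$ on the base and by $d^iG^{j-1}$ on the cone
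over the $i$-th facet. It sends the fundamental cycle to $\delta z_{j-1}$: the base
contributes only degenerate simplices if $j\geq1$, and it contributes $d^0_*z_{-1}$ if
$j=0$. For $j<n$ this map is the restriction of $G^j$, so
\begin{equation}\label{estair}
\partial z_{-1}=0,\qquad\partial z_j=\delta z_{j-1}\quad(0\leq j<n).
\end{equation}
For $j=n$, its composite with $\rho_n$ is adjoint to $\theta\circ(\eps_ng,G)$. By
\S\ref{seone},
\begin{equation}\label{eobs}
h[\eps_ng,G]=[(\rho_n)_*\delta z_{n-1}].
\end{equation}

\emph{The bracket.} Writing $i=n-1-j$, define $f_j:C_*W^j\to C_{*+i}K^n$ by
\[
f_j(x)=(-1)^{i(i+1)/2}F^j_*([D^i]\times x),
\]
where $[D^i]$ is the image of the fundamental chain of $I^i$. Since
$\partial[D^i]=b_*[D^{i-1}]$, the relations \eqref{etemp} give
\begin{equation}\label{estokes}
\partial f_j=(-1)^i(f_j\partial+f_{j+1}\delta)\qquad(-1\leq j\leq n-2).
\end{equation}
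The face shared by $Q_{j-1}$ and $Q_j$ has incidence numbers $1$ and $(-1)^i$ in these
cells, so the signs in the $f_j$ orient the cells coherently. Hence
\begin{equation}\label{eval}
h\br{F,G,g}=\Big[\sum_{j=-1}^{n-1}f_jz_j\Big].
\end{equation}

\emph{The chase.} We show that the right-hand sides of \eqref{eobs} and \eqref{eval} agree
for \emph{any} chains $z_j\in C_{k+j+1}W^j$ satisfying \eqref{estair}. Suppose that
$j\leq n-2$ and that all terms before $z_j$ are zero. Then $z_j$ is a cycle and
$\delta z_j=\partial z_{j+1}$. By (R2),
\[
z_j=\delta y+\partial x
\]
for a chain $x$ of $W^j$ and a cycle $y$ of $W^{j-1}$ (omit $y$ if $j=-1$). Replace $z_j$
by $0$ and $z_{j+1}$ by $z_{j+1}-\delta x$. As $\delta^2=0$, this preserves \eqref{estair}
and does not change $\delta z_{n-1}$. By \eqref{estokes}, it changes the sum in
\eqref{eval} by
\[
f_j\delta y+(f_j\partial x+f_{j+1}\delta x)=\pm\partial f_{j-1}y\pm\partial f_jx,
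\]
which is a boundary. Repeating this step, we may assume that only $z_{n-1}$ is nonzero, so
that it is a cycle. Then, by (R3),
\[
[(\rho_n)_*\delta z_{n-1}]=\sum_{l=0}^n(-1)^l(\rho_nd^l)_*[z_{n-1}]
=(\rho_nd^0)_*[z_{n-1}]=[f_{n-1}z_{n-1}].
\]
This proves the first statement. The lifting criterion is the usual one for a map into
the homotopy fiber of a fibration.
\end{proof}

\section{Differentials and filtration}\label{cdiff}

Fix a realization $\Wu$ with an $m$-template $F_{[m]}$ for each $m$, and let $k\geq1$.

\begin{defn}[{\cite[\S\S5--6]{BBS}}]\label{dops}
(a) Let $\gamma\in\pi_{n+k}K^n=\pi_k\Omega^nN^n$ and $r\geq1$. Represent $\gamma$ by a map
$S^k\to\Omega^nN^n\subseteq T_n$. The \emph{data} for $\hop{\gamma}_r$ is a lift
$G:S^k\to T_{n+r-1}$ of this map. Through the projection $I\wedge S^{k-1}\to S^k$, we view
$G$ as a nullhomotopy of the trivial map on $S^{k-1}$. Its \emph{value} is
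\[
\br{F_{[n+r]},G,*}\in\pi_{n+k+r-1}K^{n+r}.
\]

(b) Let $\gamma=[g]\in\pi_kY$ and $n\geq0$. The \emph{data} for $\hop{\gamma}'_n$ is a
nullhomotopy $G$ of $\eps_{n-1}g$, and its \emph{value} is
$\br{F_{[n]},G,g}\in\pi_{n+k}K^n$.

We identify each operation with the set of all its values, which \cite{BBS} calls the
indeterminacy. The operation \emph{vanishes} if this set contains $0$. We put
$\hop{\gamma}'_{-1}=\{0\}$.
\end{defn}

These values are the classes $[\Phi_{(F,G)}]$ and $[\Psi_{(F,G)}]$ of \cite{BBS}. There
the same composites $F^jG^j$ are parametrized by simplices, which are glued along the same
faces and placed in the boundary sphere of a folding polytope. The remaining facets of that
sphere go to the base point, except in case (b) for one degenerate facet, a constant
homotopy between the cells $j=-1$ and $j=0$. So the Hurewicz image of either class, which
determines it, is again \eqref{eval}. No orientations are specified in \cite{BBS}; choices
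other than ours change each operation by a sign depending only on the indices.

\begin{thm}\label{tB}
Let $\gamma\in E_1^{n,n+k}$. Then $\hop{\gamma}_r$ is defined if and only if $\gamma$
survives to $E_r$, and in that case it is the set of all representatives of $d_r[\gamma]$
in $E_1^{n+r,n+k+r-1}$. Thus the operation and the differential have the same
indeterminacy.
\end{thm}

\begin{proof}
By Proposition \ref{key}, the value of $G$ is the class of
$S^{k-1}\to\Omega T_{n+r-1}\subseteq X_{n+r}$, which is $\beta[G]$. Since
$T_{n+r-1}\to T_n$ is a fibration, the classes $[G]$ which occur are exactly the lifts of
$\kappa\gamma$. So $\hop{\gamma}_r$ is the set \eqref{edr}.
\end{proof}

\begin{thm}\label{tC}
For $\gamma\in\pi_kY$ we have $\hop{\gamma}'_n=\kappa^{-1}(\gamma_n)$. Hence $\gamma$ has
Adams filtration $n$ if and only if $\hop{\gamma}'_{n-1}$ vanishes and $\hop{\gamma}'_n$
does not. In that case $\hop{\gamma}'_n$ is the nonempty set of all representatives of
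$\gamma$ in $E_1^{n,n+k}$.
\end{thm}

\begin{proof}
The pairs $(\eps_ng,G)$ are the lifts of $\eps_ng$ along the fibration $X_n\to T_n$, so
their classes are exactly the elements of $\kappa^{-1}(\gamma_n)$. By Proposition
\ref{key}, these are the values of $\hop{\gamma}'_n$. This set contains $0$ if and only if
$\gamma_n=0$, and by \eqref{eles} it is nonempty if and only if $\gamma_{n-1}=0$. Finally,
the filtration defined by the classes $\gamma_n$ is the Adams filtration, by Theorem
\ref{tA}.
\end{proof}

\begin{example}
For $n=1$ the bracket has two cells. They are the nullhomotopies $F^{-1}g$ and $F^0G^0$ of
the composite $S^k\to Y\to W^0\to K^1$. Thus $\hop{\gamma}'_1$ consists of values of
the Toda bracket of $F^0$, $\eps_0$ and $g$, and Theorem \ref{tC} recovers the detection
of filtration $1$ by secondary operations noted in \cite[\S6]{BBS}.
\end{example}

\end{document}
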